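\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\begin{document}
\newcommand{\qed}{\hfill\rule{1.5mm}{1.5mm}\par\medskip}
\newcommand{\proof}{\noindent\textit{Proof. }}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Sm}{\mathbf{S}^m}
\newcommand{\Ck}{\mathcal{C}^k}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{center}
{\LARGE\textbf{Sharp degree bounds for approximation of maps into spheres by quasi-regulous maps of class $C^k$}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Bilski proved that continuous maps from a compact subset of $\R^n$ into a sphere are uniform limits of $\Ck$ quasi-regulous maps. We determine the degree that such approximation requires. We prove a bound valid for every continuous map, with absolute constants, and show that it is optimal in both the accuracy $\eps$ and the smoothness $k$. The worst-case degree has order $(k+1)\eps^{-1/s}$ for maps of class $\mathcal{C}^s$ and $k\log(1/\eps)+\log^3(1/\eps)$ for analytic maps. For each Nash map on a connected compact nonsingular variety that is not a limit of regulous maps, the exact order is $k+\log^2(1/\eps)$.\vspace*{1mm}\\
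\textbf{Keywords: } regulous map, quasi-regulous map, piecewise-regular map, degree of approximation.\vspace*{1mm}\\
\textbf{MSC: } 14P05, 26C15, 41A20, 41A25
\end{abstract}

\section{Introduction}

A continuous map from a compact real algebraic variety into the unit sphere $\Sm\subset\R^{m+1}$ need not be a limit of regular maps, or even of continuous rational maps (see \cite{BCR}, \cite{Ku2014}). Kucharz \cite{Ku2018} showed that it is always a limit of piecewise-regular maps. Bilski \cite{Bi} then proved that the approximating maps can be taken of class $\Ck$, and in the following much smaller family.

\medskip\noindent\textbf{Definition} A map $f$ from a Zariski open set $W\subset\R^n$ to $\R^p$ is \textit{regulous} if it is continuous and rational. A rational map has \textit{degree} at most $d$ if it can be written as $(A_1/B,\ldots,A_p/B)$ with polynomials of degree at most $d$. A map $M\to\R^p$, where $M\subset\R^n$, is \textit{$\Ck$ quasi-regulous of degree at most $d$} if it extends to a $\Ck$ map $g$ on a Zariski open set $W\supset M$ such that $|g_i|=|f_i|$ for all $i$, for some regulous $f:W\to\R^p$ of degree at most $d$. It is \textit{$\Ck$ regulous} if one can take $g=f$.\medskip

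By \cite[Theorem 1.1]{Bi}, for every compact $M\subset\R^n$ and every $k$, the $\Ck$ quasi-regulous maps are dense in $\mathcal{C}(M,\Sm)$. Piecewise-regular approximation was later extended to uniformly rational and uniformly retract rational targets (\cite{BiKu}, \cite{BiKu2}), and $\Ck$ regulous approximation was reduced to a homotopy problem in \cite{Ku2024}. Quasi-regulous functions were studied further in \cite{KuKu}. Bilski and Zaj\k{a}c \cite{BiZa} have recently proved an analogue of Bilski's theorem for projective spaces. These approximation theorems are qualitative. Here we ask how large the degree must be to reach a given accuracy.

Throughout, $m\geq1$, $k\geq 0$, and $\|\cdot\|_M$ is the supremum over $M$ of the Euclidean norm. For a continuous map $u:M\to\Sm$ and $\eps>0$ let
\begin{itemize}
\item $q_k(u,\eps)$ be the least degree of a $\Ck$ quasi-regulous map $g:M\to\Sm$ with $\|g-u\|_M\leq\eps$;
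\item $d(u,\eps)$ be the least degree of a regular map $P:\R^n\to\R^{m+1}$ with $\|P-u\|_M\leq\eps$.
\end{itemize}
The values of $P$ are unconstrained. So $d(u,\eps)$ is finite by the Weierstrass theorem, and classical approximation theory estimates it. Our main result therefore contains Bilski's theorem.

\begin{theorem}\label{main}
Let $M\subset\R^n$ be compact, let $u:M\to\Sm$ be continuous, and put $d_j=d(u,2^{-j})$. Then for all integers $k,L\geq0$,
$$q_k(u,80\cdot2^{-L})\leq 24\,k\,d_L+75\sum_{j=0}^L(L-j+1)\,d_j.$$
\end{theorem}

The sum may be much larger than $d_L$. Nevertheless, up to constant factors in accuracy and degree, both terms are necessary, for every prescribed growth of $(d_j)$ that is at least linear. This happens already on the shell
$$K_m=\{x\in\R^{m+1}:1\leq|x|\leq8\}.$$

\begin{theorem}\label{sharp}
There is an absolute constant $C$ with the following property. Let $N_0\leq N_1\leq\ldots$ be integers with $N_j\geq j+1$, and let $L\geq0$. Then there is a continuous $u:K_m\to\Sm$ such that $d(u,2^{-j})\leq CN_j$ for all $j$ and, for all $k$,
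$$q_k\Big(u,\frac{2^{-L}}{160\,m}\Big)\geq\frac1{300}\Big(kN_L+\sum_{j=0}^L(L-j+1)N_j\Big).$$
\end{theorem}

For the usual smoothness classes we obtain the following.

\begin{corollary}\label{rates}
Let $M\subset\R^n$ be compact and $u:M\to\Sm$. With $C$ independent of $k$, of the integer $d\geq1$ and of $\eps\in(0,\frac12)$, we have:\smallskip\\
(a) if $u$ has a concave modulus of continuity $\omega\not\equiv0$, then $$q_k(u,C\omega(1/d))\leq(24k+300)d;$$
(b) if $u$ extends to a map of H\"older class $\mathcal{C}^s$ near $M$, $s>0$, then $$q_k(u,\eps)\leq C(k+1)\eps^{-1/s};$$
(c) if $u$ extends to an analytic map near $M$, then $$q_k(u,\eps)\leq C\big(k\log(1/\eps)+\log^3(1/\eps)\big).$$
For $M=K_m$ each of these orders is attained, uniformly in $k$, by the supremum over a bounded family of maps of the given class. Moreover, for every positive function $\Lambda(\eps)=o(\log^3(1/\eps))$ there is a single analytic map $u:K_m\to\Sm$ with $\limsup_{\eps\to0}q_0(u,\eps)/\Lambda(\eps)=\infty$.
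\end{corollary}

For an individual analytic map, the speed of approximation detects whether changes of sign are needed at all. The next theorem applies in particular to connected compact nonsingular real algebraic sets.

\begin{theorem}\label{gap}
Let $M$ be the closure of a bounded connected Nash submanifold of $\R^n$, and let $u:M\to\Sm$ extend to an analytic map near $M$.\smallskip\\
(a) If $u$ is a uniform limit of $\Ck$ regulous maps $M\to\Sm$, then $q_k(u,\eps)=O(\log(1/\eps))$ as $\eps\to0$.\smallskip\\
(b) If $u$ is not a uniform limit of $\mathcal{C}^{k_0}$ regulous maps $M\to\Sm$, then there is $c>0$ such that $q_k(u,\eps)\geq c\,(k+\log^2(1/\eps))$ for all $k\geq k_0$ and $\eps<c$.\smallskip\\
(c) If the extension of $u$ is a Nash map, then there is $C$ such that $q_k(u,\eps)\leq C(k+\log^2(1/\eps))$ for all $k$ and $\eps<\frac12$.
\end{theorem}

Thus the order is determined exactly for every Nash map covered by (b). An example is $x/|x|$ on $K_m$, by Lemma \ref{parity}. For other analytic maps covered by (b), we only locate the order between the bounds in Theorem \ref{gap}(b) and Corollary \ref{rates}(c).

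The idea of approximating absolute values and restoring signs across zeros of high order is Bilski's \cite{Bi}. A cut-off factor like the one in Section \ref{upper} occurs in \cite{BiZa}. Lemma \ref{reflect} is an explicit case of correction by sprays (cf.\ \cite{BoKu}). Lemma \ref{abs} combines the geometric scales of Newman \cite{Ne} with rational partitions of unity as in \cite{DY}; for numerical work on rational approximation near singular curves see \cite{BHH}. The lower bounds adapt Newman's integral estimate \cite{Ne} and Gonchar's condenser method \cite{Go}.

Section \ref{prelim} collects auxiliary facts. Theorems \ref{main}, \ref{sharp} and \ref{gap} are proved in Sections \ref{upper}, \ref{lower} and \ref{nash}. The two halves of Corollary \ref{rates} are proved at the ends of Sections \ref{upper} and \ref{lower}.

\section{Preliminaries}\label{prelim}

The degree of a pair, sum, product or quotient of rational maps is at most the sum of their degrees. The degree of a composition is at most the product of the degrees.

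We use three classical estimates for the error of best approximation on a compact set $M\subset\R^n$ by polynomials of degree at most $d$, where $d\geq0$. It is at most $C\omega(1/(d+1))$ for a function with concave modulus of continuity $\omega$, and at most $C(d+1)^{-s}$ for a function of class $\mathcal{C}^s$ near $M$. This is Jackson's theorem \cite[Ch.~5]{Ti}, applied after extension to a cube. The error is at most $Ce^{-cd}$ for a function analytic near $M$. This is the Bernstein--Walsh--Siciak theorem \cite{Si}, applied to a finite union of small cubes covering $M$.

For $e,p\in\R^{m+1}$ with $e+p\neq0$ put
$$\Psi(e,p)=\frac{2\langle e,e+p\rangle}{|e+p|^2}\,(e+p)-e.$$
This is a rational map of degree at most $3$.

\begin{lemma}\label{reflect}
Let $e,v\in\Sm$ with $|e+v|\geq1$, and let $|p-v|\leq\delta<1$. Then $e+p\neq0$, $\Psi(e,p)\in\Sm$ and $|\Psi(e,p)-v|\leq2\delta$.
\end{lemma}
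\proof The vector $\Psi(e,p)$ is the reflection of $e$ in the line $\R(e+p)$, and $\Psi(e,v)=v$. The sine of the angle between $\R(e+p)$ and $\R(e+v)$ is at most $\delta$. Hence the orthogonal projections onto these lines differ in norm by at most $\delta$.\qed

In the next lemma the accurate approximants, which have high degree, are raised only to low powers. This is what makes the bound sharp.

\begin{lemma}\label{abs}
Let $w:M\to[-1,1]$, and for $0\leq j\leq L$ let $p_j$ be a regular function on $\R^n$ of degree at most $d_j$ with $\|p_j-w\|_M\leq2^{-j}$. Then there is a regular function $\sigma:\R^n\to[-1,1]$ with
$$\deg\sigma\leq8\sum_{j=0}^L(L-j+1)d_j,\qquad \big\|\sigma w-|w|\big\|_M\leq12\cdot2^{-L}.$$
\end{lemma}
\proof The positive function $\phi(t)=200/(1+(t-6)^4)$ satisfies $\phi\geq2$ on $[3,9]$ and $\phi\leq\frac12$ on $(-\infty,1]$. Put
$$A^{\pm}=\sum_{j=0}^L\phi(\pm2^jp_j)^{L-j+1},\qquad\sigma=\frac{A^+-A^-}{1+A^++A^-}.$$
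The degree bound is immediate. By symmetry it suffices to consider a point of $M$ where $w\geq0$. If $w\leq4\cdot2^{-L}$, then $w(1-\sigma)\leq8\cdot2^{-L}$. Otherwise $4\leq2^jw\leq8$ for some $j\in\{0,\ldots,L\}$. Then $2^jp_j\in[3,9]$, so $A^+\geq2^{L-j+1}$. Also $-2^ip_i\leq1$ for all $i$, so $A^-\leq1$. Therefore
$$w(1-\sigma)=w\,\frac{1+2A^-}{1+A^++A^-}\leq8\cdot2^{-j}\cdot\frac3{2^{L-j+1}}=12\cdot2^{-L}.$$\qed

The remaining lemmas serve the lower bounds.

\begin{lemma}\label{arc}
Let $f:W\to\R$ be regulous of degree at most $d$, and let $\gamma$ be an analytic arc in $W$. Then $f\circ\gamma=(A_*\circ\gamma)/(B_*\circ\gamma)$ for some polynomials $A_*,B_*$ of degree at most $d$ with $B_*\circ\gamma\not\equiv0$.
\end{lemma}
\proof Write $f=A/B$ with $\deg A,\deg B\leq d$, so that $A=fB$ on $W$. Choose $t_0$ and $v\in\R^n$ with $B(\gamma(t_0)+v)\neq0$. Expand $A(x+\tau v)=\sum A_j(x)\tau^j$ and $B(x+\tau v)=\sum B_j(x)\tau^j$. Let $j$ be the least index with $B_j\circ\gamma\not\equiv0$. By continuity of $f$,
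$$A(\gamma(t)+\tau v)=\tau^j\big(f(\gamma(t))B_j(\gamma(t))+o(1)\big)\quad\mbox{as }\tau\to0.$$
So $A_*=A_j$ and $B_*=B_j$ have the required property.\qed

\begin{lemma}\label{flat}
Let $f:W\to\R$ be regulous and let $g\in\Ck(W)$ satisfy $|g|=|f|$. Then $f\in\Ck(W)$. If $\deg f\leq k$, then on each connected component of $W$ either $g=f$ or $g=-f$.
\end{lemma}
\proof We may assume $f=A/B$ with $A\neq0$ and $B$ coprime. The zeros of $B$ in $W$ are zeros of $A$. Hence there is a closed semialgebraic set $\Sigma$ of codimension at least $2$ outside which $f$ is regular and $f^{-1}(0)$ is a smooth hypersurface or empty. If $g/f$ changes sign across this hypersurface at a point, then comparison of one-sided derivatives shows that $f$ and $g$ are $k$-flat there, that is, their derivatives of order at most $k$ vanish. Since $\Sigma$ disconnects no connected open set, $g=\pm f$ with a constant sign on every connected open set containing no such point.

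At such a point $A=fB$ is $k$-flat, which is impossible if $\deg A\leq k$. This proves the second claim.

For the first, let $E$ be the closed set of points where $g$ is $k$-flat. Off $E$ we have $f=\pm g$ locally. Extend the derivatives $D^\alpha f$, $|\alpha|\leq k$, by zero to $E$. They have the same absolute values as $D^\alpha g$. So they are continuous, and for $|\alpha|<k$ they have zero differential at points of $E$. Thus $f\in\Ck(W)$.\qed

The last lemma is an obstruction of a familiar type (cf.\ \cite{Ku2014}, \cite{Ku2018}).

\begin{lemma}\label{parity}
No regulous map $f:K_m\to\Sm$ is homotopic to $x\mapsto x/|x|$.
\end{lemma}
\proof Write $f=(A_1,\ldots,A_{m+1})/B$, where these polynomials have no common factor. Since $K_m$ has interior points, $\sum A_i^2=B^2$ identically. So all $A_i$ vanish on $Z=B^{-1}(0)$, whence $\dim Z\leq m-1$. As $f$ is semialgebraic, we can choose a regular value $y\notin f(Z\cap K_m)$ of the map $A/B:\R^{m+1}\setminus Z\to\Sm$. Its fiber $\Gamma_0$ is a smooth curve or is empty, and differs from its Zariski closure $\Gamma$ by a finite set.

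Choose $r\in(1,8)$ so that the sphere $S=\{|x|=r\}$ is transverse to $\Gamma_0$ and misses $\Gamma\setminus\Gamma_0$. The topological degree of $f|_S$ is congruent to $\#(\Gamma\cap S)$ modulo $2$. A real algebraic curve has an even number of half-branches at each point \cite[Section 9.5]{BCR}. Hence $\Gamma\cap\{|x|\leq r\}$ is a finite graph whose vertices of odd valence are exactly the points of $\Gamma\cap S$. Their number is even, whereas $x/|x|$ has topological degree $1$ on $S$.\qed

\section{Proof of Theorem \ref{main}}\label{upper}

Write $u=(u',w)$ with $u':M\to\R^m$, and put $\bar u=(u',|w|)$. The following proposition separates the cost of smoothness from the cost of accuracy.

\begin{proposition}\label{construct}
Let $0<\eps<\frac12$ and $M^\pm=\{x\in M:\pm w(x)\geq\eps\}$. Let $U:\R^n\to\R^m$, $y:\R^n\to\R$ and $P:\R^n\to\R^{m+1}$ be regular maps such that\smallskip\\
(i) $\|U-u'\|_M\leq\frac12$ and $\|P-\bar u\|_M\leq\eps$;\\
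(ii) $y$ has no zeros on $M^+\cup M^-$ and, for some open set $O\supset M$, no connected component of $O\setminus y^{-1}(0)$ meets both $M^+$ and $M^-$.\smallskip\\
Then $q_k(u,6\eps)\leq3\deg P+24(k+2)\deg(U,y)$.
\end{proposition}
\proof Let $\mu$ be the even one of the numbers $k+1$, $k+2$, and put $a=\deg(U,y)$. After multiplying $y$ by a large constant, we may assume that
$$h:=y^4-|U|^2\geq1/\eps\quad\mbox{on }M^+\cup M^-.$$
At the other points of $M$ we have $|u'|>\frac12$, so $U\neq0$. Thus $(U,y)$ has no zeros on $M$.

\textit{Step 1: a rough map into the sphere.} With $r=|U|$, define $e=(e',e_{m+1})$ by
$$e'=\frac{(y^2+r)^{2\mu}-(y^2-r)^{2\mu}}{(y^2+r)^{2\mu}+(y^2-r)^{2\mu}}\cdot\frac Ur,\qquad
e_{m+1}=\frac{2h^\mu}{(y^2+r)^{2\mu}+(y^2-r)^{2\mu}}.$$
After cancelling $r$ in the first formula, only even powers of $r$ occur. So $e$ is regular on $\{(U,y)\neq0\}$ and $\deg e\leq4\mu a$. Since $h=(y^2+r)(y^2-r)$, we have $|e|=1$. Moreover $e_{m+1}\geq0$, and $e'$ is a nonnegative multiple of $U$. Hence on $M$
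$$\langle e,\bar u\rangle\geq\langle e',u'-U\rangle\geq-\tfrac12,\qquad\mbox{that is,}\qquad|e+\bar u|\geq1.$$

\textit{Step 2: correction.} Write $P=(P',P_{m+1})$ and put
$$\chi=\frac{h^\mu}{1+h^\mu},\qquad\tilde P=(P',\chi P_{m+1}),\qquad f=\Psi(e,\tilde P).$$
We have $0\leq\chi\leq1$, and $1-\chi\leq\eps$ on $M^+\cup M^-$. So $(1-\chi)|w|\leq\eps$ on all of $M$, and $\|\tilde P-\bar u\|_M\leq2\eps$. By Lemma \ref{reflect}, $f$ is a regular map from a Zariski open set $W\supset M$, on which $(U,y)\neq0$, into $\Sm$, and
$$\|f-\bar u\|_M\leq4\eps,\qquad\deg f\leq3(\deg P+8\mu a).$$
Both $e_{m+1}$ and $\tilde P_{m+1}$ are divisible by $h^\mu$. The formula for $\Psi$ therefore gives $f_{m+1}=h^\mu b$ with $b$ regular on $W$.

\textit{Step 3: the sign.} Condition (ii) persists when $O$ is shrunk. Take $O$ bounded, and choose a polynomial $Q$ negative on $M$ and positive on $\partial O$. Replace $O$ by $O\cap\{Q<0\}$ and $W$ by $W\cap\{Q\neq0\}$. Then $O\cap W$ is open and closed in $W$. Let $O^-$ be the union of the components of $O\setminus y^{-1}(0)$ that meet $M^-$, and put
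$$\Omega=W\cap O^-\cap\{h>0\}.$$
Define $g=(f_1,\ldots,f_m,-f_{m+1})$ on $\Omega$ and $g=f$ on $W\setminus\Omega$.

Let $x$ be a boundary point of $\Omega$ in $W$. Then $x\in O$ and $h(x)\geq0$. This forces $y(x)\neq0$, since otherwise $U(x)=0$ too. Hence $x\in O^-$ and $h(x)=0$. Near $x$ we thus have $g_{m+1}=-\mathrm{sgn}(h)h^\mu b$, which is of class $\mathcal{C}^{\mu-1}$. So $g$ is $\Ck$ quasi-regulous.

Finally, $M^-\subset\Omega$ and $M^+\cap\Omega=\emptyset$, so $|g-u|=|f-\bar u|$ on $M^+\cup M^-$. Elsewhere on $M$ we have $|g-u|\leq|f-\bar u|+2|w|\leq6\eps$.\qed

\noindent\textit{Proof of Theorem \ref{main}.} Put $\eps=13\cdot2^{-L}$ and $S=\sum_{j=0}^L(L-j+1)d_j$. If $\eps\geq\frac12$, a constant map suffices. Otherwise choose regular maps $(U_j,p_j)$ of degree $d_j$ within $2^{-j}$ of $(u',w)$ on $M$, and let $\sigma$ be given by Lemma \ref{abs}. The map $P=(U_L,\sigma p_L)$ has degree at most $d_L+8S$, and $\|P-\bar u\|_M\leq\eps$. Since $\pm p_L>0$ on $M^\pm$, Proposition \ref{construct} applies with $(U,y)=(U_L,p_L)$. It gives
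$$q_k(u,78\cdot2^{-L})\leq3d_L+24S+24(k+2)d_L\leq24kd_L+75S.$$\qed

\noindent\textit{Proof of the upper bounds in Corollary \ref{rates}.} In (b) we have $d_j\leq C2^{j/s}$, and in (c) we have $d_j\leq C(j+1)$. Apply Theorem \ref{main} with the least $L$ such that $80\cdot2^{-L}\leq\eps$.

In (a), let $C_0$ be the constant in Jackson's estimate, and let $L$ be the largest integer with $2^{-L}\geq C_0\omega(1/d)$. If $L<0$, a constant map suffices. Otherwise concavity gives $C_0\omega(2^{L-j}/d)\leq2^{-j}$ for $0\leq j\leq L$. Hence $d_j\leq\lfloor2^{j-L}d\rfloor$, and the sum in Theorem \ref{main} is at most $4d$. The error is at most $160C_0\omega(1/d)$.\qed

\section{Proof of Theorem \ref{sharp}}\label{lower}

By Lemma \ref{parity}, a quasi-regulous map close to $x/|x|$ must use a change of sign in some coordinate. We do not know in which, so we perturb $x/|x|$ in a way that makes every coordinate oscillate.

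Put $\eta=1/(10\sqrt m)$, $v_1=(1,0,\ldots,0)$ and $v_2=(0,1,\ldots,1)/\sqrt m$. Let $\rho_\alpha$ be the rotation through the angle $\alpha$ in the oriented plane spanned by $v_1,v_2$, fixing its orthogonal complement. The form $\lambda(x)=\langle x,v_1+v_2\rangle$ maps $K_m$ into $(-12,12)$. For a continuous $\theta:[-12,12]\to[-\eta,\eta]$ define
$$u_\theta:K_m\to\Sm,\qquad u_\theta(x)=\rho_{\theta(\lambda(x))}\frac x{|x|}.$$

\begin{lemma}\label{reduce}
Let $\theta_0:[2,4]\to[-\eta,\eta]$ be continuous, with $(\cos\theta_0,\sin\theta_0)$ rational of degree at most $D_0$. Put $w=\sin(\theta-\theta_0)$ and let $0<\delta\leq\frac1{10}$. Then there are a rational function $F$ without poles on $[2,4]$ and a function $G\in\Ck([2,4])$ such that $\deg F\leq(1+D_0)\,q_k(u_\theta,\delta/\sqrt m)$ and
\begin{equation}\label{star}
|G|=|F|,\qquad|G-w|\leq\delta,\qquad F>0\mbox{ wherever }|w|>\delta.
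\end{equation}
\end{lemma}
\proof Write $u=u_\theta$ and $\eps=\delta/\sqrt m\leq\eta$. Let $g$ realize $q_k(u,\eps)$, and let $f$ be the corresponding regulous map. Then $|g-x/|x||\leq2\eta$ on $K_m$. So $\pm g_i>0$ on the connected set
$$B_i^\pm=\{x\in K_m:\pm x_i\geq3\eta|x|\},$$
and $f_i$ has a constant sign there. Changing signs of components of $f$, we may assume that $f_i>0$ on $B_i^+$ for all $i$.

Suppose that $f_i<0$ on $B_i^-$ for all $i$. Then $f_i(x)=g_i(x)$ unless $|x_i|<3\eta|x|$, in which case $|g_i(x)|<5\eta$. Hence
$$\langle f(x),x/|x|\rangle\geq1-2\eta^2-30(m+1)\eta^2>0\quad\mbox{on }K_m,$$
contradicting Lemma \ref{parity}. So there is $i$ with $f_i>0$ on $B_i^+\cup B_i^-$.

Put $\alpha_0=\pi/2$, $\kappa=-1$ if $i=1$, and $\alpha_0=0$, $\kappa=1/\sqrt m$ if $i\geq2$. For $t\in[2,4]$ and $|\beta|\leq\pi/8$ let
$$x(t,\beta)=t\,\frac{v_1\cos\alpha+v_2\sin\alpha}{\cos\alpha+\sin\alpha},\qquad\alpha=\alpha_0+\beta.$$
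The denominator lies in $[\frac12,\sqrt2]$, so $x(t,\beta)\in K_m$. Also $\lambda(x(t,\beta))=t$, and therefore
$$u_i(x(t,\beta))=\kappa\sin(\beta+\theta(t)).$$
This is monotone in $\beta$. As $\sin(\pi/8)>0.3$, the points $x(t,\pm\pi/8)$ lie in $B_i^+\cup B_i^-$. Thus a point $x(t,\beta)$ where $|u_i|>\eps$ can be joined to $B_i^+\cup B_i^-$ by a path on which $|u_i|>\eps$. On this path $f_i$ does not vanish, so $f_i(x(t,\beta))>0$.

The arc $\gamma(t)=x(t,-\theta_0(t))$ is rational of degree at most $1+D_0$, and $u_i\circ\gamma=\kappa w$. Take $F=(f_i\circ\gamma)/|\kappa|$ and $G=(g_i\circ\gamma)/\kappa$. The degree bound follows from Lemma \ref{arc}.\qed

\begin{lemma}\label{onevar}
Let $F,G,w$ be as in Lemma \ref{reduce}.\smallskip\\
(a) Suppose that $[2,4]$ contains $N$ non-overlapping intervals, each having one endpoint where $w>\delta$ and one where $w<-\delta$. Then $\deg F\geq(k+1)N$.\smallskip\\
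(b) Suppose that $w$ is rational. Let $[t_\nu-r,t_\nu+r]\subset[2,4]$, $1\leq\nu\leq N$, be intervals whose centers are at least $4Nr$ apart, and let $\ell_\nu>0$. Assume that $|w(t)|\geq e^{\ell_\nu}\delta$ for $re^{-\ell_\nu}\leq|t-t_\nu|\leq r$, with opposite signs of $w$ on the two sides of $t_\nu$. Then
$$\sum_{\nu=1}^N\ell_\nu^2\leq7(\deg F+\deg w).$$
\end{lemma}
\proof (a) By (\ref{star}), $G/F$ equals $1$ at one endpoint of each interval and $-1$ at the other. So it changes sign at an interior zero of $F$. Since $G$ is of class $\Ck$, this zero has multiplicity at least $k+1$.

(b) By (\ref{star}), neither $F+w$ nor $F-w$ vanishes identically. Put $R=(F+w)/(F-w)$. For $re^{-\ell_\nu}\leq|t-t_\nu|\leq r$ we have $F>0$ and $|F-|w||\leq\delta$. So $|R|\geq e^{\ell_\nu}$ on one side of $t_\nu$, and $|R|\leq e^{-\ell_\nu}$ on the other. Hence
$$I_\nu(R):=\int_{re^{-\ell_\nu}}^r\log\Big|\frac{R(t_\nu+\tau)}{R(t_\nu-\tau)}\Big|\frac{d\tau}\tau\qquad\mbox{satisfies}\qquad|I_\nu(R)|\geq2\ell_\nu^2.$$
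For a linear factor $t-z$, where $z\in\mathbf{C}$, and $\zeta=|z-t_\nu|$, we have
$$|I_\nu(t-z)|\leq\int_0^r\log\Big|\frac{\zeta+\tau}{\zeta-\tau}\Big|\frac{d\tau}\tau.$$
This is at most $\int_0^\infty\log|\frac{1+s}{1-s}|\frac{ds}s=\pi^2/2$. It is at most $4r/\zeta\leq2/N$ if $\zeta\geq2Nr$, which holds for all $\nu$ with at most one exception. Thus $\sum_\nu|I_\nu(t-z)|<7$. The numerator and denominator of $R$ have together at most $2(\deg F+\deg w)$ linear factors, and the claim follows.\qed

\noindent\textit{Proof of Theorem \ref{sharp}.} Put $N=N_L$, $N_{-1}=0$, $a=\eta/2$ and $\delta=a2^{-L-3}$, so that $\delta/\sqrt m=2^{-L}/(160m)$. Choose distinct points $t_1,\ldots,t_N\in(2,4)$. Assign to them levels $j_\nu\in\{0,\ldots,L\}$ so that exactly $N_j-N_{j-1}$ points have level $j$. With $\psi(s)=s/(1+s^2)$, define
$$\varphi(t)=a\sum_{\nu=1}^N2^{-j_\nu}\psi\Big(\frac{t-t_\nu}r\Big),\qquad\theta=2\arctan\varphi,\qquad u=u_\theta.$$
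Here $r>0$ is so small that the intervals $[t_\nu-r,t_\nu+r]$ are placed as in Lemma \ref{onevar}(b) and, for every $t$, the terms of $\varphi(t)$ other than the one with the nearest $t_\nu$ have total absolute value at most $\delta$. Then $|\varphi|\leq a$, so $|\theta|\leq\eta$.

Let $\varphi_j$ be the sum of the terms of level at most $j$. Then $\deg\varphi_j\leq2N_j$ and $|\varphi-\varphi_j|\leq a2^{-j}$. Approximating $s^{-1/2}$ on $[1,64]$, we get a polynomial map $Q_j$ within $2^{-j-1}$ of $x/|x|$ on $K_m$, of degree at most $C_1(j+1)$ with $C_1$ absolute. The map $\rho_{2\arctan\varphi_j(\lambda(x))}Q_j(x)$ is regular, has degree at most $4N_j+C_1(j+1)$, and is within $2^{-j}$ of $u$. So $d(u,2^{-j})\leq(4+C_1)N_j$.

Put $q=q_k(u,\delta/\sqrt m)$ and apply Lemma \ref{reduce} with $\theta_0=0$, $D_0=0$. The function $w=2\varphi/(1+\varphi^2)$ has degree at most $4N$ and the sign of $\varphi$, and $|w|\geq|\varphi|$. Define $\ell_\nu$ by $e^{2\ell_\nu}=2^{L-j_\nu+1}$. For $re^{-\ell_\nu}\leq\tau\leq r$,
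$$\pm\varphi(t_\nu\pm\tau)\geq\tfrac12a2^{-j_\nu}e^{-\ell_\nu}-\delta=2e^{\ell_\nu}\delta-\delta\geq e^{\ell_\nu}\delta.$$
Lemma \ref{onevar}(a) gives $q\geq(k+1)N$. By part (b) and summation by parts,
$$35q\geq7(q+4N)\geq\frac{\log^22}4\sum_{j=0}^L(N_j-N_{j-1})(L-j+1)^2\geq0.12\sum_{j=0}^L(L-j+1)N_j.$$
So the last sum is at most $292q$, while $kN\leq q$.\qed

\noindent\textit{Proof of the lower bounds in Corollary \ref{rates}.} Below, $c>0$ denotes constants independent of $N$ and $k$.

For (a) and (b) take $\theta(t)=\eta A_N\cos(\pi Nt)$, with $A_N=\omega(1/N)/\omega(1)$ and $A_N=N^{-s}$ respectively. The maps $u_\theta$ have a common modulus of continuity $C\omega$ in the first case, and are bounded in $\mathcal{C}^s$ near $K_m$ in the second. At the points $2+\nu/N$, $0\leq\nu\leq N$, the function $\sin\theta$ alternates in sign and exceeds $\delta=\eta A_N/3$ in absolute value. Lemmas \ref{reduce} and \ref{onevar}(a) give $q_k(u_\theta,cA_N)\geq(k+1)N$, as required.

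For (c) let $T_N$ be the Chebyshev polynomial and put
$$\theta_N(t)=2\arctan\big(\tfrac12\eta e^{-2N}T_N(t/16)\big),\qquad N\geq1.$$
Then $|\theta_N|\leq\eta e^{-2N}$ on $[-12,12]$. On a fixed complex neighborhood of this interval $|T_N(t/16)|\leq e^N$, so $\theta_N$ is holomorphic and $O(e^{-N})$ there. Hence the maps $u_{\theta_N}$ are holomorphic and uniformly bounded on a fixed complex neighborhood of $K_m$.

Let $N$ be large. The function $w=\sin\theta_N$ has degree at most $2N$. It has between $cN$ and $N$ zeros in $[\frac52,\frac72]$, all simple and at least $c/N$ apart. At distance $\tau\leq N^{-3}$ from such a zero, $|w|\geq ce^{-2N}N\tau$. Thus both parts of Lemma \ref{onevar} apply to these zeros with $r=N^{-3}$, $\ell_\nu=N$ and $\delta=e^{-5N}$. Consequently, whenever $\theta=\theta_0+\theta_N$ and $\theta_0$ satisfy the hypotheses of Lemma \ref{reduce},
\begin{equation}\label{cheb}
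(1+D_0)\,q_k(u_{\theta_0+\theta_N},e^{-5N}/\sqrt m)\geq c\,(kN+N^3).
\end{equation}
Taking $\theta_0=0$ shows that (c) is sharp.

Finally let $\theta=\sum_{\nu\geq1}\theta_{n_\nu}$, where $n_1$ is large and $n_{\nu+1}\geq3n_\nu$. Then $u_\theta$ is analytic, and the terms after the $\nu$-th change it by $O(e^{-6n_\nu})$. Apply (\ref{cheb}) with $N=n_\nu$ and with $\theta_0$ the sum of the first $\nu-1$ terms. We get
$$q_0(u_\theta,e^{-6n_\nu})\geq\frac{c\,n_\nu^3}{1+2(n_1+\ldots+n_{\nu-1})}.$$
The $n_\nu$ can be chosen successively so that the right-hand side exceeds $\nu\Lambda(e^{-6n_\nu})$.\qed

\section{Proof of Theorem \ref{gap}}\label{nash}

In this section $\ell=\log(1/\eps)$, and $M_0$ is the connected Nash manifold whose closure is $M$.

\medskip\noindent\textit{Proof of (a).} Fix a regulous $\Ck$ map $e$ on a Zariski open set $W\supset M$ with $e(M)\subset\Sm$ and $\|e-u\|_M\leq1$. Let $\eps<\frac13$, and let $P_0$ be a polynomial map of degree $O(\ell)$ with $\|P_0-u\|_M\leq\eps$. Then $P=2(1-\eps)P_0/(1+|P_0|^2)$ satisfies $|P|<1$ on $\R^n$ and $\|P-u\|_M\leq3\eps$. Put
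$$f=\frac{2\langle e,e+P\rangle}{|e+P|^2+(|e|^2-1)^2}\,(e+P)-e.$$
The denominator has no zeros, so $f$ is a regulous $\Ck$ map on $W$ of degree $O(\ell)$. On $M$ it equals $\Psi(e,P)$. By Lemma \ref{reflect}, $f(M)\subset\Sm$ and $\|f-u\|_M\leq6\eps$.\qed

\noindent\textit{Proof of (b).} Since $M$ is connected, Lemma \ref{flat} shows that a $\Ck$ quasi-regulous map on $M$ of degree at most $k$ is $\Ck$ regulous. Hence $q_k(u,\eps)>k$ for all $k\geq k_0$, once $\eps$ is smaller than the distance from $u$ to the $\mathcal{C}^{k_0}$ regulous maps into $\Sm$. As $q_k\geq q_{k_0}$, it remains to prove that $q_{k_0}(u,\eps)\geq c\ell^2$ for small $\eps$.

Suppose not. Then along a sequence $\eps\to0$ there are $\mathcal{C}^{k_0}$ quasi-regulous maps $g:M\to\Sm$ with $\|g-u\|_M\leq\eps$, whose regulous maps $f$ have degree $o(\ell^2)$.

For each $i$, the semianalytic set $\{x\in M_0:u_i(x)\neq0\}$ has finitely many components $V$. Each set $V^*=\overline V\cap\{u_i\neq0\}$ is connected and locally connected (see \cite{BM}). A compact subset of $V^*$ therefore lies in a compact connected one, on which $f_i/g_i$ is constant for small $\eps$. After passing to a subsequence, there are signs $\sigma_{i,V}$ such that $f_i=\sigma_{i,V}g_i$ on any given compact subset of $V^*$ for all small $\eps$.

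If no $\sigma_{i,V}$ depended on $V$, the maps $f$ would converge uniformly to $u$ after changing the signs of some components. They are of class $\mathcal{C}^{k_0}$ by Lemma \ref{flat}, so this is excluded. Fix $i$ for which both signs occur.

Outside a closed semianalytic set of codimension at least $2$, which does not disconnect $M_0$, the zero set of $u_i$ in $M_0$ is a smooth hypersurface. At some point of this hypersurface the two sides carry opposite signs. Take a Nash arc $\gamma:[-r,r]\to M_0$ crossing it transversally there at $t=0$, with the sign $+1$ on the side $t>0$. For small $r$ we have $|u_i(\gamma(t))|\geq c|t|^p$ for some $p\geq1$, and $\gamma$ extends to an injective holomorphic map of the disc $|t|\leq r$ into an irreducible complex algebraic curve.

For small $\eps$ the equality $f_i\circ\gamma=\mathrm{sgn}(t)\,g_i\circ\gamma$ holds at $t=\pm r$. Hence it holds for all real $t$ with $\eps^{1/(3p)}\leq|t|\leq r$, because there $|u_i\circ\gamma|\geq c\eps^{1/3}>\eps$. Let $P$ be a polynomial of degree $O(\ell)$ with $\|P-u_i\|_M\leq\eps$, and put
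$$R=\frac{f_i\circ\gamma+P\circ\gamma}{f_i\circ\gamma-P\circ\gamma}.$$
Then $|R(\tau)|\geq e^{\ell/2}$ and $|R(-\tau)|\leq e^{-\ell/2}$ for $\eps^{1/(3p)}\leq\tau\leq r$. By Lemma \ref{arc} and B\'ezout's theorem, $R$ extends meromorphically to the disc and takes each value there at most $D=O(\deg f+\ell)=o(\ell^2)$ times.

Let $\xi$ be $\log|R|$ truncated to $[-\ell/2,\ell/2]$. On each circle $|t|=\tau$ with $\tau$ in the above range, $\xi$ takes both extreme values. So the integral of $|\nabla\xi|$ over the circle is at least $2\ell$, and that of $|\nabla\xi|^2$ is at least $2\ell^2/(\pi\tau)$. Integrating in $\tau$ and substituting $z=R(t)$, we obtain
$$\frac{2\ell^2}\pi\Big(\frac\ell{3p}+\log r\Big)\leq\iint_{|t|<r}|\nabla\xi|^2\leq D\iint_{|\log|z||<\ell/2}\frac{dA(z)}{|z|^2}=2\pi\ell D.$$
This contradicts $D=o(\ell^2)$.\qed

For (c) we need a function $y$ as in Proposition \ref{construct} whose degree does not depend on $\eps$. An equation of the Zariski closure of $u_{m+1}^{-1}(0)$ may have unwanted zeros, so we use the following lemma.

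\begin{lemma}\label{cover}
Let $Z$ be the zero set of a Nash function $w$ on an open semialgebraic set $O\subset\R^n$, and let $K\subset O$ be compact. There is an integer $D$ such that for every compact $E\subset K\setminus Z$ one can find polynomials $H_1,\ldots,H_p$, with $\sum\deg H_i\leq D$, which are all positive on $E$ and satisfy $Z\cap K\subset\bigcup_i\{H_i<0\}$.
\end{lemma}
\proof We use induction on $\dim Z$, the case $Z=\emptyset$ being trivial. Let $X=Q^{-1}(0)$ be the Zariski closure of $Z$. Apply Hironaka's theorem \cite{Hi} to its components of top dimension. We get a nonsingular real algebraic set $\tilde X$ of pure dimension $\dim Z$ and a proper regular map $\pi:\tilde X\to X$, biregular over $X\setminus Y$, where $Y\subset X$ is algebraic and $\dim Y<\dim Z$.

On each connected component of $\pi^{-1}(O)$, the function $w\circ\pi$ vanishes either identically or on a set of smaller dimension. Enlarge $Y$ so that it contains the images of the latter sets. The parts of $\pi^{-1}(K)$ lying in components of the first and second kind are disjoint compact sets. Choose a polynomial positive on the first and negative on the second, and regard it as a regular function on $X\setminus Y$. Multiply it by the squares of its denominator and of an equation of $Y$. This gives a polynomial $A$ with
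$$\{x\in X\cap K:A(x)>0\}=(Z\cap K)\setminus Y.$$
None of these choices depends on $E$.

Let $H_1,\ldots,H_{p-1}$ be given by the induction hypothesis for $Z\cap Y$ and $E$. The points of $Z\cap K$ where none of them is negative form a compact set disjoint from $Y$. On this set $A>\beta$ for some $\beta>0$, so $H_p=bQ^2-A+\beta$ is negative there for every $b>0$. The polynomial $Q$ has no zeros on the compact set $E\cap\{A\geq\beta\}$. Hence $H_p>0$ on $E$ for large $b$.\qed

\noindent\textit{Proof of (c).} We may assume that $\eps$ is small. Let $u=(u',w)$ be Nash on an open semialgebraic set $O\supset M$. We construct the data of Proposition \ref{construct}. Let $U$ be a fixed polynomial map with $\|U-u'\|_M\leq\frac12$.

Apply Lemma \ref{cover} to a fixed compact neighborhood $K\subset O$ of $M$ and to $E=M^+\cup M^-$, and put $y=H_1\cdots H_p$. On a connected subset of $K\setminus y^{-1}(0)$ meeting $E$, all $H_i$ are positive, so $w$ has a constant sign. Thus condition (ii) holds, and $\deg(U,y)$ is bounded independently of $\eps$.

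It remains to find $P$. By the finiteness theorem \cite[Theorem 2.7.2]{BCR}, $\{x\in O:w>0\}=\bigcup_i\bigcap_j\{Q_{ij}>0\}$ for finitely many polynomials $Q_{ij}$. By the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR}, there are $c,s>0$ such that $\max_i\min_jQ_{ij}\geq cw^s$ on $M\cap\{w>0\}$. Following Newman \cite{Ne}, put
$$H(t)=\bigg(1+\prod_{\nu=-J}^J\Big(\frac{2^\nu-t}{2^\nu+t}\Big)^{2J}\bigg)^{-1}.$$
This defines a regular function $\R\to[0,1]$ of degree $O(J^2)$. For $2^{-J}\leq t\leq2^J$, all the fractions have modulus at most $1$ and one has modulus at most $\frac13$. So $H(-t)=1-H(t)\leq9^{-J}$. Define
$$\sigma=1-2\prod_i\Big(1-\prod_jH(Q_{ij}-2^{-J})\Big).$$
Then $|\sigma|\leq1$. For a suitable $J=O(\ell)$, the function $\sigma$ is within $\eps/2$ of $-1$ on $M\cap\{w\leq0\}$, and within $\eps/2$ of $1$ on $M\cap\{w\geq\eps/4\}$. Hence $\|\sigma w-|w|\|_M\leq\eps/2$.

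Take a polynomial map $(P',p)$ of degree $O(\ell)$ within $\eps/2$ of $u$ on $M$. Then $P=(P',\sigma p)$ has degree $O(\ell^2)$ and $\|P-\bar u\|_M\leq\eps$. Proposition \ref{construct} now gives $q_k(u,6\eps)\leq C(k+\ell^2)$.\qed

\end{document}
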